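\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vst}{v_\star}
\newcommand{\tm}{T_{max}}
\newcommand{\tv}{\tilde v}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\allowdisplaybreaks

\begin{document}
\title{Bounded classical solutions to a chemotaxis-consumption model\\
with prescribed boundary signal:\\ higher dimensions and general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

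\begin{abstract}
\noindent
We study the system
\begin{align*}
 u_t&=\Delta u-\na\cdot(u\na v),\\
 v_t&=\Delta v-uv
\end{align*}
in a smoothly bounded domain $\Om\subset\R^n$, with zero total flux for $u$ and with $v$ equal to a constant $\vst>0$ on $\pO$.

Regular initial data of any size are shown to give rise to global bounded classical solutions in each of three cases: radial data in a ball of any dimension; arbitrary data in any planar domain; and arbitrary data in any domain, if $\vst$ lies below a threshold depending only on $n$. If $\vst$ lies below a further threshold depending only on $\Om$, then every solution converges exponentially to the stationary state of the same mass.

For nonsymmetric solutions with $n\ge3$ and large $\vst$, we exclude singularities in the interior, but not on the boundary.
\end{abstract}

\section{Introduction}

A nutrient that is consumed but never supplied runs out. In models of cells that swim toward their nutrient, the boundary condition through which it enters the habitat is therefore an essential ingredient. This paper concerns the fluid-free version
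\begin{equation}\label{0}
\left\{\begin{array}{ll}
 u_t=\Delta u-\na\cdot(u\na v), & x\in\Om,\ t>0,\\[1mm]
 v_t=\Delta v-uv, & x\in\Om,\ t>0,\\[1mm]
 \pa_\nu u-u\,\pa_\nu v=0,\quad v=\vst,\qquad & x\in\pO,\ t>0,\\[1mm]
 u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0, & x\in\Om,
\end{array}\right.
\end{equation}
of the model for aerobic bacteria in \cite{tuval}. Throughout, $\Om\subset\R^n$, $n\ge2$, is a bounded domain with smooth boundary, and $\vst>0$ is a constant.

If $v$ instead satisfies a homogeneous Neumann condition, then global solvability is now well understood. Classical solutions for small $\|v_0\|_{L^\infty}$ were found in \cite{tao}, and eventually smooth weak solutions for large data and $n=3$ in \cite{TW}. Very recently, Shi, Wang and Yang proved global classical solvability for large data in every dimension (\cite{SWY}, see also \cite{SWY0}). Their analysis, like that in \cite{TW}, rests on the functional
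\begin{equation}\label{energy}
 \io u\ln u+\frac12\io\frac{|\na v|^2}{v}.
\end{equation}
In two dimensions, Ahn, Kang and Lee \cite{AKL} dispense with such a structure. They prove a Liouville theorem in $\R^2$ and treat the Neumann boundary by even reflection.

The Dirichlet condition in \eqref{0} obstructs both approaches. It is incompatible with even reflection, and it adds $\int_{\pO}u\,\pa_\nu v$ to the derivative of \eqref{energy}. This term scales exactly like the dissipation. It also reflects a real phenomenon, since for large mass the stationary states have thin boundary layers in which $\pa_\nu v$ is large \cite{LWY}.

The closest earlier work on \eqref{0} is that of Lankeit and Winkler \cite{LW}. For radial data in a ball they obtain global bounded classical solutions if $n=2$, and global weak solutions if $n\in\{3,4,5\}$. They also show that in any domain there is exactly one stationary state of each mass, and they ask about the large time behaviour of large solutions. Without symmetry, and with fluid coupling included, generalized solutions have been constructed for large data \cite{WWX1,WWX2}, and bounded classical solutions for small data in the plane \cite{WWX3}. The stationary states are locally stable \cite{HW,LL}. For the parabolic-elliptic variant of \eqref{0}, radial solutions are bounded, and they stabilize if their mass is small \cite{YA}.

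\medskip
\noindent{\bf Regularity up to a Dirichlet boundary. Main results.}\quad
We assume that
\begin{equation}\label{init}
 u_0,v_0\in W^{1,\infty}(\Om),\qquad 0\le u_0\not\equiv0,\qquad v_0>0\ \text{in }\bom,\qquad v_0=\vst\ \text{on }\pO.
\end{equation}
By a \emph{global bounded classical solution} we mean a classical solution of \eqref{0} with
\[
 u\in C^0(\bom\times[0,\infty)),\qquad v\in\bigcap_{q>n}C^0([0,\infty);W^{1,q}(\Om)),\qquad u,v\in C^{2,1}(\bom\times(0,\infty)),
\]
which is positive for $t>0$ and satisfies
\begin{equation}\label{bdd}
 \sup_{t>0}\Big\{\|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\Big\}<\infty.
\end{equation}
Our first result replaces weak solvability in \cite[Theorem 1.2]{LW} by classical solvability and boundedness, and removes the restriction $n\le5$.

\begin{theo}\label{T1}
Let $n\ge2$, $\Om=B_R(0)\subset\R^n$ and $\vst>0$, and let $u_0,v_0$ be radially symmetric and satisfy \eqref{init}. Then \eqref{0} has a unique global bounded classical solution.
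\end{theo}

The second removes all symmetry assumptions from \cite[Theorem 1.1]{LW}.

\begin{theo}\label{T2}
Let $\Om\subset\R^2$ be any smoothly bounded domain, let $\vst>0$, and assume \eqref{init}. Then \eqref{0} has a unique global bounded classical solution.
\end{theo}

In general domains of higher dimension we need a condition on the boundary value. It involves neither the mass nor any other norm of $u_0$ or $v_0$, so arbitrarily thin boundary layers are admitted. In this regime we also answer the question from \cite{LW} on large time behaviour.

\begin{theo}\label{T3}
For each $n\ge2$ there is $\eps_0(n)>0$ such that for every smoothly bounded domain $\Om\subset\R^n$ the following holds.
\begin{itemize}
\item[(i)] If $0<\vst<\eps_0(n)$, then \eqref{0} has a unique global bounded classical solution for all data satisfying \eqref{init}.
\item[(ii)] There is $\eps_1(\Om)\in(0,\eps_0(n))$ such that if $0<\vst<\eps_1(\Om)$, then each of these solutions satisfies
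\[
 \|u(\cdot,t)-U\|_{L^\infty(\Om)}+\|v(\cdot,t)-V\|_{L^\infty(\Om)}\le Ce^{-\kappa t}\qquad\text{for all }t>0
\]
with some $C,\kappa>0$. Here $(U,V)$ is the stationary solution with $\io U=\io u_0$.
\end{itemize}
\end{theo}

These results fall short of global regularity in all cases. We have not been able to decide whether a nonsymmetric solution can blow up when $n\ge3$ and $\vst$ is large. By Corollary \ref{interior}, this could only happen at $\pO$. Convergence for large $\vst$ also remains open.

Theorem \ref{T1} rests on an interior estimate that is uniform in time (Section \ref{S3}). The underlying idea, to localize \eqref{energy} after normalizing the density and to deduce a Morrey-type bound, is due to \cite{SWY0,SWY}. We give a short quantitative version, in which the scales where decay fails are counted. In the proof of Theorem \ref{T2} (Section \ref{S5}), the splitting of $v$ and the combination of a logarithmic test function with Trudinger's inequality are as in \cite{AKL}. In place of a Liouville theorem, we show that a large value of $u$ leaves a fixed amount of mass at every intermediate scale, in the spirit of \cite{ttao}. Theorem \ref{T3} (Sections \ref{S6} and \ref{S7}) uses the functional $\io ue^{-v}|\na(\ln u-v)|^q$. Unlike \eqref{energy}, it vanishes together with its dissipation at every stationary state, however steep the boundary layer.

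\section{Local solvability and basic properties}

We write $m:=\io u_0$, $M:=\|v_0\|_{L^\infty(\Om)}$, $d(x):=\operatorname{dist}(x,\pO)$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(\Om)}$. The Dirichlet heat semigroup on $\Om$ is denoted by $e^{t\Delta}$.

\begin{lem}\label{local}
Assume \eqref{init}. Then \eqref{0} has a unique classical solution on a maximal interval $[0,\tm)$. It is smooth and positive in $\bom\times(0,\tm)$, it is radial if $\Om$ and the data are, and
\begin{equation}\label{basic}
 \io u(\cdot,t)=m,\qquad v(\cdot,t)\le\vst+e^{t\Delta}(v_0-\vst)\le M\qquad\text{for all }t\in(0,\tm).
\end{equation}
If $u$ is bounded in $\Om\times(0,\tm)$, then $\tm=\infty$ and \eqref{bdd} holds.
\end{lem}

\begin{proof}
By \cite[Theorems 14.4 and 14.6]{amann}, applied as in \cite[Lemma 2.1]{LW}, a unique solution exists and can be continued as long as it stays bounded in $W^{1,q}\times W^{1,q}$ for some $q>n$. This does not use symmetry. Smoothness follows from Schauder theory. Positivity and \eqref{basic} follow from the maximum principle and an integration. If $u$ is bounded, then so is $\na v$ by Duhamel's formula. The gradient H\"older estimates of \cite{lieberman}, applied first to $v$ and then to $u$, then bound $\na u$ for $t$ away from $0$.
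\end{proof}

We put $t_0:=\min\{1,\tm/2\}$. For the existence statements it thus suffices to bound $u$ for $t\in(t_0,\tm)$.

We use the standard estimate $\|\na e^{t\Delta}\vp\|_\infty\le Ct^{-1/2}\|\vp\|_\infty$. For $0<s<t<\tm$ it gives
\begin{equation}\label{gradv}
 \|\na v(t)\|_\infty\le CM\Big\{(t-s)^{-1/2}+(t-s)^{1/2}\sup_{[s,t]}\|u\|_\infty\Big\}.
\end{equation}
For $0<t\le1$, the Neumann heat kernel $\Gamma_\Om(x,y,t)$ satisfies (see e.g.\ \cite[Lemma 2.2]{SWY})
\begin{equation}\label{kernel}
 \Gamma_\Om+\sqrt t\,|\na_y\Gamma_\Om|\le Ct^{-n/2}e^{-\frac{|x-y|^2}{Ct}},\qquad
 \Gamma_\Om\ge\frac1C\,t^{-n/2}\quad\text{if }|x-y|\le\sqrt t.
\end{equation}
By the no-flux condition, for $\sigma\ge0$ we have
\begin{equation}\label{duh}
 \io\Gamma_\Om(x,\cdot,\sigma)u(t)=\io\Gamma_\Om(x,\cdot,\sigma+t-s)u(s)
 +\int_s^t\!\!\io (u\na v)(s')\cdot\na_y\Gamma_\Om(x,\cdot,\sigma+t-s')\,ds',
\end{equation}
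where the left side means $u(x,t)$ if $\sigma=0$. These formulas show that a large value of $u$ is preceded by a concentration of mass.

\begin{lem}\label{conc}
There are $c,C>0$, depending only on $\Om$ and $M$, such that whenever $0<b<t<\tm$ and $t-b\le1$, one of the following holds.
\begin{itemize}
\item[(a)] $\|u(s)\|_\infty\le(s-b)^{-1}$ for all $s\in(b,t]$.
\item[(b)] There are $x_0\in\bom$, $\sigma\in(0,t-b)$ and $b<s_1<s_0\le t$ such that
\[
 \|u(t)\|_\infty\le\frac1\sigma=u(x_0,s_0),\qquad
 \int_{\Om\cap B_{\sqrt\sigma}(x_0)}u(s_1)\ge c\,\sigma^{\frac n2-1},\qquad
 \int_{s_1}^t\|\na v\|_\infty\le C\sqrt{t-b}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $a:=\max_{s\in[b,t]}\{s-\|u(s)\|_\infty^{-1}\}$, and let the maximum be attained at $s_0$. If $a\le b$, then (a) holds.

Otherwise, put $\sigma:=s_0-a$ and choose $x_0$ with $u(x_0,s_0)=1/\sigma$. On $(a,t]$ we have $\|u(s)\|_\infty\le(s-a)^{-1}$. Applying \eqref{gradv} on $[\frac{a+s}2,s]$ gives $\|\na v(s)\|_\infty\le C(s-a)^{-1/2}$ there. With $s_1:=s_0-\eta\sigma$ and $\eta\in(0,\frac12)$, this yields the first and third claims in (b). Moreover, \eqref{duh} and \eqref{kernel} show that
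\[
 \frac1\sigma\le C(\eta\sigma)^{-n/2}\int_{\Om\cap B_{\sqrt\sigma}(x_0)}u(s_1)+\frac C\sigma\big(e^{-c/\eta}+\sqrt\eta\big).
\]
The second claim follows on fixing $\eta$ small.
\end{proof}

\section{Local estimates away from the boundary}\label{S3}

Let $Q_r:=B_r(0)\times(-r^2,0]$, and let $\Gamma$ be the heat kernel of $\R^n$. A \emph{cut-off for $Q_r$} is a smooth function with values in $[0,1]$ which equals $1$ in $Q_{r/2}$ and vanishes outside $Q_r$ and near its parabolic boundary.

Up to Lemma \ref{gradest}, $(u,v)$ is any pair of smooth positive functions that solves the two differential equations in $\overline{Q_2}$ and satisfies $v\le M$. Constants $C$ depend only on $n$ and $M$. These assumptions are preserved by the rescaling
\begin{equation}\label{scale}
 (u,v)\mapsto\big(r^2u(rx,r^2t),\,v(rx,r^2t)\big),\qquad 0<r\le1.
\end{equation}
We want to limit the growth, as $r\searrow0$, of
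\[
 E(r):=\frac1{|Q_r|}\iint_{Q_r}\Big(u+\frac{|\na v|^2}v\Big).
\]
The first step is a local version of the energy inequality for the normalized quantities
\[
 \rho:=\frac u{E(1)},\qquad F:=\rho\ln\rho-\rho+1+\frac{|\na v|^2}{2E(1)v}\ge0.
\]

\begin{lem}\label{cacc}
We have
\begin{equation}\label{locent}
 F_t-\Delta F+\frac{|\na\rho|^2}\rho+\frac{\rho|\na v|^2}{2v}\le-\na\cdot(\rho\ln\rho\,\na v)
\end{equation}
and
\begin{equation}\label{cacc1}
 \iint_{Q_{1/2}}\Big(F+\rho^{1+\frac2n}+\rho|\na v|^2\Big)\le C.
\end{equation}
\end{lem}

\begin{proof}
Inequality \eqref{locent} follows from the identities
\begin{align*}
 (\pa_t-\Delta)(\rho\ln\rho-\rho)&=-\frac{|\na\rho|^2}\rho+\na\rho\cdot\na v-\na\cdot(\rho\ln\rho\,\na v),\\
 (\pa_t-\Delta)\frac{|\na v|^2}{2v}&=-v|D^2\ln v|^2-\na u\cdot\na v-\frac{u|\na v|^2}{2v}.
\end{align*}
Test \eqref{locent} with $\zeta^4$, where $\zeta$ is a cut-off for $Q_1$. We have
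\[
 \rho|\ln\rho|\,|\na v|\,|\na\zeta^4|\le\frac1{4M}\zeta^4\rho|\na v|^2+C\zeta^2\rho\ln^2\rho.
\]
Also $\rho\le F+2$, and $\rho+|\na v|^2/(E(1)v)$ has mean value $1$ in $Q_1$. Hence
\[
 X:=\sup_t\int\zeta^4\rho+\iint|\na(\zeta^2\sqrt\rho)|^2+\iint\zeta^4\rho|\na v|^2
 \le C+C\iint\zeta^2\rho^{1+\frac1{n+2}}.
\]
The Gagliardo--Nirenberg inequality gives $\|\zeta^4\rho\|_{L^{1+2/n}(Q_1)}\le CX$. By H\"older's inequality,
\[
 \iint\zeta^2\rho^{1+\frac1{n+2}}=\iint(\zeta^4\rho)^{\frac12}\rho^{\frac{n+4}{2(n+2)}}
 \le\|\zeta^4\rho\|_{L^{1+2/n}(Q_1)}^{\frac12}\Big(\iint_{Q_1}\rho\Big)^{\frac{n+4}{2(n+2)}}\le CX^{\frac12}.
\]
Thus $X\le C$, which implies \eqref{cacc1}.
\end{proof}

On a scale where the drift is small, $F$ is almost a subsolution of the heat equation.

\begin{lem}\label{step}
There is $C_0=C_0(n,M)\ge1$ such that for each $\theta\in(0,\frac18]$ one can find $\delta=\delta(n,M,\theta)>0$ for which
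\[
 \iint_{Q_{1/2}}|\na v|\le\delta\qquad\text{implies}\qquad E(\theta)\le C_0E(1).
\]
\end{lem}

\begin{proof}
Let $\vp\ge0$ be the bounded solution of $-\vp_t-\Delta\vp=|Q_\theta|^{-1}{\bf 1}_{Q_\theta}$ in $\R^n\times(-\infty,0)$ with $\vp(\cdot,0)=0$. Then $\vp+|\na\vp|$ is bounded by some $C_\theta$ everywhere, and by a constant independent of $\theta$ outside $Q_{1/4}$. Test \eqref{locent} with $\zeta\vp$, where $\zeta$ is a cut-off for $Q_{1/2}$. This gives
\[
 \frac1{|Q_\theta|}\iint_{Q_\theta}F\le C\iint_{Q_{1/2}}F+C_\theta\iint_{Q_{1/2}}\rho|\ln\rho|\,|\na v|.
\]
For $A>1$, by \eqref{cacc1} the last integral is at most
\[
 (1+A\ln A)\delta+\Big(\iint_{Q_{1/2}}\rho|\na v|^2\Big)^{\frac12}\Big(\iint_{Q_{1/2}\cap\{\rho>A\}}\rho\ln^2\rho\Big)^{\frac12}
 \le(1+A\ln A)\delta+CA^{-\frac1{2n}}.
\]
This is less than $1/C_\theta$ if we choose first $A$ large and then $\delta$ small. The claim follows from \eqref{cacc1} and the inequality $\rho+|\na v|^2/(E(1)v)\le2F+2$.
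\end{proof}

Because $v$ is a bounded subsolution of the heat equation, only few scales violate this smallness condition.

\begin{lem}\label{count}
Let $\theta\in(0,\frac18]$, $\delta>0$ and $r_j:=\theta^j$. Then the number of integers $j\ge0$ with
\[
 a_j:=r_j^{-n-1}\iint_{Q_{r_j/2}}|\na v|>\delta
\]
is at most some $J=J(n,M,\delta)$.
\end{lem}

\begin{proof}
We have $(\pa_t-\Delta)v^2+2|\na v|^2\le0$. Test this first with a cut-off for $Q_r$. Then test it with $\zeta\,\Gamma(x,s-t)$, where $\zeta$ is a cut-off for $Q_1$, and let $s\searrow0$. We obtain
\[
 \iint_{Q_{r/2}}|\na v|^2\le Cr^n\quad(0<r\le1),\qquad \iint_{Q_{1/2}}\Gamma(x,-t)|\na v|^2\le C.
\]
By the first bound, the region $t>-\sigma r_j^2$ contributes at most $C\sqrt\sigma$ to $a_j$. Fix $\sigma>0$ so that this is at most $\delta/2$.

On $A_j:=Q_{r_j/2}\cap\{t\le-\sigma r_j^2\}$ we have $\Gamma(x,-t)\ge c_\sigma r_j^{-n}$, and no point lies in more than $C_\sigma$ of the sets $A_j$. Therefore
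\[
 \sum_j\Big(a_j-\frac\delta2\Big)_+^2\le C\sum_jr_j^{-n}\iint_{A_j}|\na v|^2\le C_\sigma'.\qedhere
\]
\end{proof}

Combining the last two lemmas gives a gradient bound that needs no smallness assumption.

\begin{lem}\label{gradest}
We have $|\na v(0,0)|\le C\big(1+\iint_{Q_2}u\big)$.
\end{lem}

\begin{proof}
Fix $\theta\le\frac18$ with $C_0\le\theta^{-1/2}$, and take $\delta$ from Lemma \ref{step}. If $a_j\le\delta$, then that lemma and \eqref{scale} give $E(r_{j+1})\le\theta^{-1/2}E(r_j)$. For the at most $J$ other indices we use the trivial bound $E(r_{j+1})\le\theta^{-n-2}E(r_j)$. Hence $E(r_j)\le Cr_j^{-1/2}E(1)$ for all $j$.

If $\zeta$ is a cut-off for $Q_1$, then $(\pa_t-\Delta)(\zeta v)=-\zeta uv+v(\zeta_t+\Delta\zeta)-2\na\cdot(v\na\zeta)$. Convolution with $\na\Gamma$ yields
\[
 |\na v(0,0)|\le C+C\iint_{Q_1}\frac u{(|x|+\sqrt{|t|})^{n+1}}\le C+C\sum_jr_jE(r_j)\le C+CE(1).
\]
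Finally, $\Psi:=v\ln\frac vM-v$ satisfies $|\Psi|\le M$ and $\Psi_t-\Delta\Psi+|\na v|^2/v=uv\ln\frac Mv\le Mu$. Testing with a cut-off for $Q_2$ shows that $E(1)\le C(1+\iint_{Q_2}u)$.
\end{proof}

We now return to the solution from Lemma \ref{local}.

\begin{cor}\label{interior}
For arbitrary $n$, $\Om$ and $\vst$, and for each $\delta>0$, the functions $u$, $v$ and all their derivatives are bounded in $\{d\ge\delta\}\times[\frac{t_0}2,\tm)$.
\end{cor}

\begin{proof}
By Lemma \ref{gradest}, rescaling and \eqref{basic}, we have $|\na v(x,t)|\le Cr^{-1}(1+r^{2-n}m)$ whenever $d(x)>2r$ and $4r^2<t<\tm$. So in the interior, $u$ solves a linear equation with bounded drift and has bounded mass. The local boundedness, H\"older and Schauder estimates \cite{LSU,lieberman} complete the proof.
\end{proof}

\section{The radial case. Proof of Theorem \ref{T1}}

Away from the origin, a radial function of finite mass cannot concentrate as strongly as Lemma \ref{conc} requires.

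\begin{proof}[Proof of Theorem \ref{T1}]
Let $t\in(t_0,\tm)$ and apply Lemma \ref{conc} with $b=t-t_0/2$. In case (a) we have $\|u(t)\|_\infty\le2/t_0$. In case (b) it suffices to bound $\sigma$ from below, so we may assume $\sqrt\sigma<R/4$.

If $|x_0|\le R/2$, then $1/\sigma=u(x_0,s_0)$ is bounded by Corollary \ref{interior}. If $|x_0|>R/2$, then radial symmetry gives
\[
 c\,\sigma^{\frac n2-1}\le\int_{\Om\cap B_{\sqrt\sigma}(x_0)}u(s_1)\le Cm\Big(\frac{\sqrt\sigma}R\Big)^{n-1},
\]
so that $\sqrt\sigma\ge cR^{n-1}/(Cm)$. Thus $u$ is bounded, and Lemma \ref{local} applies.
\end{proof}

\section{General planar domains. Proof of Theorem \ref{T2}}\label{S5}

In this section $n=2$, and all constants depend only on $\Om$, $m$, $M$ and $t_0$. We first show that a large value of $u$ forces mass to concentrate at every larger scale, throughout a time interval of the corresponding length.

\begin{lem}\label{pl1}
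There are $L,\gamma>0$ and $\tau_0\in(0,t_0/4)$ with the following property. Suppose that
\begin{equation}\label{large}
 T\in(t_0,\tm),\qquad \tau\in(0,\tau_0],\qquad \|u(T)\|_\infty\ge\frac1\tau.
\end{equation}
Then for each $t\in[T-2\tau,T-\tau]$ there is $x_0\in\bom$ with $\int_{\Om\cap B_{L\sqrt\tau}(x_0)}u(t)\ge\gamma$.
\end{lem}

\begin{proof}
We choose large constants $\Lambda\ge2$, $L_1\ge\sqrt\Lambda$ and $L$, in this order, and then take $\tau_0$ with $2L_1^2\tau_0<t_0/2$. Apply Lemma \ref{conc} with $b=t-\Lambda\tau$.

Suppose that (a) holds. Then $\|u(t)\|_\infty\le\frac1{\Lambda\tau}$, and $\|u\|_\infty\le\frac2{\Lambda\tau}$ on $[t-\frac{\Lambda\tau}2,t]$. As long as the latter bound persists on $[t,t']$ with $t'\le T$, \eqref{gradv} gives $\|\na v\|_\infty\le C(\Lambda\tau)^{-1/2}$ there. By \eqref{duh},
\[
 \|u(t')\|_\infty\le\frac{1+C\Lambda^{-1/2}}{\Lambda\tau}<\frac2{\Lambda\tau}
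\]
if $\Lambda$ is large. By continuity this holds up to $t'=T$, contradicting \eqref{large}.

So (b) holds. With $r:=L_1\sqrt\tau$, we use \eqref{duh} between the times $s_1$ and $t$, together with \eqref{kernel}, to find $c_1>0$ independent of $L_1$ such that
\[
 \io\Gamma_\Om(x_0,\cdot,r^2)u(t)\ge\frac{c_1}{r^2}-\frac{Cm\sqrt{\Lambda\tau}}{r^3}\ge\frac{c_1}{2r^2}
\]
if $L_1$ is large. The left side is at most $Cr^{-2}\big\{\int_{\Om\cap B_{L\sqrt\tau}(x_0)}u(t)+me^{-cL^2/L_1^2}\big\}$. The claim follows for large $L$.
\end{proof}

Part of this mass is still present at time $T$, at a density comparable to $1/\tau$.

\begin{lem}\label{pl2}
There are $0<\theta<1<A$ such that \eqref{large} implies
\[
 \int_{\{\theta<\tau u(\cdot,T)<A\}}u(\cdot,T)\ge\theta.
\]
\end{lem}

\begin{proof}
On $[T-3\tau,T]$ write $v=H-h$, where $H(t):=\vst+e^{(t-T+3\tau)\Delta}(v(T-3\tau)-\vst)$. Then $0\le h\le M$ and $h_t-\Delta h=uv$, with zero initial and boundary values. Testing this equation with $h$, and using the gradient estimate for $e^{t\Delta}$, we obtain
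\begin{equation}\label{split}
 \int_{T-3\tau}^T\io|\na h|^2\le3M^2m\tau,\qquad |\na H|^2\le\frac C\tau\quad\text{in }\Om\times[T-2\tau,T].
\end{equation}
For $\theta\in(0,1]$ put $\ell_\theta:=\ln(1+\tau u/\theta)$ and $\beta_\theta:=\tau u/(\theta+\tau u)$. For $\vp\in C^1(\bom)$,
\begin{align}
 \frac d{dt}\io\vp^2\ell_\theta&=\io(\na\ell_\theta-\beta_\theta\na v)\cdot(\vp^2\na\ell_\theta-2\vp\na\vp)\notag\\
 &\ge\frac12\io\vp^2|\na\ell_\theta|^2-2\io\vp^2\beta_\theta^2|\na v|^2-5\io|\na\vp|^2.\label{log}
\end{align}

First take $\vp\equiv1$ and $\theta=1$. Each of $\ell_1$, $\ell_1^2$ and $\beta_1^2$ is at most $\tau u$, and hence has integral at most $m\tau$. So \eqref{split} and \eqref{log} give $\int_{T-2\tau}^{T-\tau}\io|\na\ell_1|^2\le C\tau$. Pick $t_1\in[T-2\tau,T-\tau]$ with $\io|\na\ell_1(t_1)|^2\le C$.

Extend $\ell_1(t_1)$ to $\R^2$ by an operator that is bounded in both $L^2$ and $W^{1,2}$. Then $f(x):=\ell_1(\sqrt\tau x,t_1)$ satisfies $\|f\|_{W^{1,2}(\R^2)}\le C$. Trudinger's inequality in $\R^2$ \cite{AT} gives $\int_{\R^2}(e^{|f|}-1)^2\le C$, and therefore
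\[
 \io u^2(t_1)\le\frac C\tau.
\]
Take $x_0$ from Lemma \ref{pl1} at time $t_1$, and let $S$ be the subset of $\Om\cap B_{L\sqrt\tau}(x_0)$ on which $\tau u(t_1)\ge c_2:=\gamma/(2\pi L^2)$. Then $\int_Su(t_1)\ge\gamma/2$. By the Cauchy--Schwarz inequality, $|S|\ge c_3\tau$ with some $c_3>0$.

Next take $0\le\vp\le1$ with $\vp=1$ in $B_{L\sqrt\tau}(x_0)$, $\vp=0$ outside $B_{2L\sqrt\tau}(x_0)$ and $\int|\na\vp|^2\le C$. Integrating \eqref{log} over $(t_1,T)$ and using \eqref{split}, we get
\[
 \io\vp^2\ell_\theta(T)\ge c_3\tau\ln\frac{c_2}\theta-C\tau
\]
with $C$ independent of $\theta$. Fix $\theta$ so small that the right side is at least $(4\pi L^2+2)\tau$.

The set $\{\tau u\le\theta\}$ contributes at most $4\pi L^2\tau$ to the left side. The set $\{\tau u\ge A\}$ contributes at most $m\tau A^{-1}\ln(1+A/\theta)$, which is less than $\tau$ for large $A$. The remaining set thus contributes at least $\tau$. Since $\ell_\theta\le\tau u/\theta$, the claim follows.
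\end{proof}

Since the total mass is finite, this can happen at only finitely many scales.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $T\in(t_0,\tm)$ and $\tau_j:=\tau_0(\theta/A)^j$. The sets $\{\theta<\tau_ju(\cdot,T)<A\}$ are pairwise disjoint. If $\|u(T)\|_\infty\ge1/\tau_J$, then Lemma \ref{pl2} applies to $\tau_0,\dots,\tau_J$ and gives $(J+1)\theta\le m$. Hence $\|u(T)\|_\infty<1/\tau_J$ for $J:=\lceil m/\theta\rceil$, and Lemma \ref{local} applies.
\end{proof}

\section{Energy analysis for small $\vst$. Proof of Theorem \ref{T3} (i)}\label{S6}

Fix an even integer $p=p(n)\ge4$ with $q:=2p-2>n$. Since $v$ need only be small near $\pO$, we cut off its interior part. Let $\chi\in C^\infty(\bom)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $\pO$, and put
\[
 \tv:=\chi v,\qquad g:=v-\tv,\qquad f:=-2\na\chi\cdot\na v-v\Delta\chi,
\]
so that $\tv_t=\Delta\tv-u\tv+f$. Up to Lemma \ref{close} we assume that, for some $t_1\in(0,\tm)$, $\eps\in(0,1]$ and $\beta\ge0$,
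\begin{equation}\label{hyp}
 \tv\le\eps,\qquad |f|+|\na f|+|f_t|+|\na g|+|\Delta g+\na g\cdot\na\tv|\le\beta\qquad\text{in }\Om\times[t_1,\tm).
\end{equation}
Let $P$ be the least constant such that $\io\vp^2\le P\io|\na\vp|^2$ for all $\vp\in W_0^{1,2}(\Om)$ that vanish outside $\operatorname{supp}\chi$. It does not exceed the Poincar\'e constant $P_\Om$ of $\Om$.

We work with
\[
 \mu:=\ln u-\tv,\qquad w:=e^\mu,\qquad z:=w^{1/p}.
\]
Then $w\le u\le ew$, all three functions have zero normal derivative on $\pO$, and
\begin{equation}\label{mu}
 \mu_t=\Delta\mu+|\na\mu|^2+G,\qquad G:=\na\tv\cdot\na\mu-\tv_t-\Delta g-\na g\cdot(\na\mu+\na\tv).
\end{equation}
For $T\in(t_1,\tm)$ we abbreviate
\[
 \av{\vp}:=\int_{t_1}^Te^{-\lambda(T-t)}\io\vp\,dx\,dt,\qquad
 \mathcal D:=\av{w|\na\mu|^{2p}+|z_t|^p+|D^2z|^p}<\infty.
\]
Here $\lambda=\lambda(\Om)\in(0,1]$ is fixed with $\lambda P_\Om$ sufficiently small in terms of $p$.

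In this section, $c$ and $C$ depend only on $n$, while $c_\Om$ and $C_\Om$ may depend on $\Om$. The letter $K$ stands for quantities of the form
\begin{equation}\label{K}
 K=K_1\,(1+m)+K_2\,e^{-\lambda T},
\end{equation}
where $K_1$ depends only on $\Om$, $\eps$ and $\beta$, and where $K_2$ may depend on the solution but not on $T$.

The principal part of \eqref{mu} is dissipative in the following sense.

\begin{lem}\label{bern}
We have $\io (w|\na\mu|^q)(T)+\mathcal D\le C\av{w|G|^p}+K$.
\end{lem}

\begin{proof}
Let $y:=|\na\mu|^2$ and $I:=\io wy^{p-2}|D^2\mu|^2$. From $w_t=\Delta w+Gw$ and
\[
 y_t=\Delta y+2\na\mu\cdot\na y-2|D^2\mu|^2+2\na\mu\cdot\na G
\]
we obtain
\[
 \frac d{dt}\io wy^{p-1}+2(p-1)I\le2(p-1)\io wy^{p-2}\na\mu\cdot\na G+\io Gwy^{p-1}+\int_{\pO}w\,\pa_\nu y^{p-1}.
\]
Since $\pa_\nu\mu=0$, we have
\[
 \io wy^p=-\io w\,\na\cdot(y^{p-1}\na\mu)\le C\io wy^{p-1}|D^2\mu|,
\]
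and hence $\io wy^p\le CI$. After an integration by parts, the two terms containing $G$ are therefore at most
\[
 C\io w|G|\big(y^{p-1}+y^{p-2}|D^2\mu|\big)\le I+C\io w|G|^p.
\]
The Neumann condition also gives $\pa_\nu y\le C_\Om y$ on $\pO$ \cite[Lemma 4.2]{MS}. By the trace inequality in $W^{1,1}(\Om)$, the boundary term is at most
\[
 C_\Om\io w\big(y^{p-1}+y^{p-\frac12}+y^{p-\frac32}|D^2\mu|\big)\le I+C_\Om m.
\]
Altogether,
\[
 \frac d{dt}\io wy^{p-1}+\io wy^{p-1}+c\io wy^p\le C\io w|G|^p+C_\Om m.
\]
This gives the asserted bound for $\io w|\na\mu|^q$ and $\av{w|\na\mu|^{2p}}$.

Next, $z_t-\Delta z=\frac{p-1}{p^2}z|\na\mu|^2+\frac1pzG$. Maximal $L^p$ regularity for the Neumann problem \cite{LSU}, applied to $e^{\lambda t/p}z$, yields
\[
 \av{|z_t|^p+|D^2z|^p}\le C\av{w|\na\mu|^{2p}+w|G|^p}+C_\Om\av{z^p+|\na z|^p}+K.
\]
The first constant can be taken independent of $\Om$. Indeed, one covers $\bom$ by small balls with overlap bounded in terms of $n$, and in the boundary balls one passes to normal coordinates and reflects evenly. The principal part is then close to the Laplacian, and the geometry enters only the lower order terms. Finally, $C_\Om\av{z^p+|\na z|^p}\le\av{w|\na\mu|^{2p}}+K$ by Young's inequality.
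\end{proof}

It remains to bound $\av{w|G|^p}$ by a small multiple of $\mathcal D$. For $\tv_t$ this is a consequence of the absorption term.

\begin{lem}\label{vt}
We have $\av{(u+P^{-1})|\tv_t|^p}\le C\eps\mathcal D+K$.
\end{lem}

\begin{proof}
Since $u_t=u(\mu_t+\tv_t)$, the function $a:=\tv_t$ solves
\[
 a_t-\Delta a+u(1+\tv)a=-u\tv\mu_t+f_t,\qquad a|_{\pO}=0.
\]
Testing with $a^{p-1}$ and applying Poincar\'e's inequality to $a^{p/2}$, we find that
\[
 \frac1p\frac d{dt}\io a^p+\frac cP\io a^p+\io ua^p\le\io(\eps u|\mu_t|+\beta)|a|^{p-1}.
\]
As $u|\mu_t|^p\le C|z_t|^p$, Young's inequality gives the claim.
\end{proof}

The normal derivative of $\tv$ can be large. In $G$, however, it is multiplied by the normal derivative of $\mu$, which vanishes on $\pO$. The following Hardy-type inequalities exploit this. We write $b:=\tv_t-f$, so that $\Delta\tv=u\tv+b$.

\begin{lem}\label{hardy}
Let $\psi\in C^\infty(\bom)$ vanish on $\pO$. Then at each time $t\in[t_1,\tm)$,
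\begin{align}
 \io\psi^2|\na\tv|^2&\le C\eps\io\big(|\na\psi|^2+\psi^2|b|\big),\label{h1}\\
 \io\psi^p|\na\tv|^p&\le C\eps\io\big(|\na\psi|^p+\psi^p|\na\mu|^p+\psi^p|b|^{p/2}\big).\label{h2}
\end{align}
\end{lem}

\begin{proof}
We have $\io\psi^2|\na\tv|^2=-\io\tv\psi^2\Delta\tv-2\io\tv\psi\na\psi\cdot\na\tv$ and $\Delta\tv\ge b$. This gives \eqref{h1}.

For \eqref{h2}, put $r:=p/2$, $I:=\|\psi\na\tv\|_p$, $J:=\|\na\psi\|_p+\|\psi\na\mu\|_p$ and $B:=IJ+\|\psi^2b\|_r$. The function $\Pi:=u\tv$ satisfies $\na\Pi=\Pi\na\mu+u(1+\tv)\na\tv$, and so $\na\Pi\cdot\na\tv\ge\Pi\na\mu\cdot\na\tv$. An integration by parts therefore gives
\[
 \io(\psi^2\Pi)^r=\io\psi^p\Pi^{r-1}(\Delta\tv-b)
 \le C\io(\psi^2\Pi)^{r-1}\Big\{|\psi\na\tv|\big(|\na\psi|+|\psi\na\mu|\big)+\psi^2|b|\Big\}.
\]
Hence $\|\psi^2\Pi\|_r\le CB$, and thus $\|\psi^2\Delta\tv\|_r\le CB$.

The field $\psi^2\na\tv$, extended by zero, belongs to $W^{1,r}(\R^n)$. Its divergence and its curl are bounded in $L^r$ by $CB$. By the Calder\'on--Zygmund inequality the same is true of its gradient, so $\|\psi^2D^2\tv\|_r\le CB$. Consequently
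\[
 I^p=-\io\tv\,\na\cdot\big(\psi^p|\na\tv|^{p-2}\na\tv\big)\le C\eps I^{p-2}B.
\]
It follows that $I^2\le C\eps(J^2+\|\psi^2b\|_r)$, which implies \eqref{h2}.
\end{proof}

To separate normal from tangential derivatives, fix $N\in C^\infty(\bom;\R^n)$ with $|N|\le1$ and $N=\nu$ on $\pO$. Let $X_i:=e_i-N_iN$ and $\xi_i:=X_i\cdot\na\tv$. Then
\begin{equation}\label{dec}
 \na\tv=(N\cdot\na\tv)N+(\xi_1,\dots,\xi_n).
\end{equation}
Since $X=X_i$ is tangent to $\pO$, the function $\xi=\xi_i$ vanishes there. It solves
\begin{equation}\label{xi}
 \xi_t-\Delta\xi+u(1+\tv)\xi=-u\tv\,X\cdot\na\mu+X\cdot\na f-2\sum_j\pa_j(\pa_jX\cdot\na\tv)+\Delta X\cdot\na\tv.
\end{equation}

\begin{lem}\label{tang}
There is $c_\Om>0$ such that if $\eps P\le c_\Om$, then $\av{u\xi_i^{2p}}\le C\eps\mathcal D+K$ for $i=1,\dots,n$.
\end{lem}

\begin{proof}
Let $W:=\Lambda+\xi^{2p-2}$, with $\Lambda=\Lambda(\Om)\ge1$ to be chosen, and note that
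\begin{equation}\label{poi}
 \io W\xi^2\le p^2P\io W|\na\xi|^2.
\end{equation}
Test \eqref{xi} with $W\xi$. Using $|\xi|\le2|\na\tv|$, \eqref{poi} and Young's inequality, we obtain
\begin{equation}\label{xi2}
 \frac d{dt}\io\Big(\frac{\Lambda\xi^2}2+\frac{\xi^{2p}}{2p}\Big)+\frac12\io W\big(|\na\xi|^2+u\xi^2\big)
 \le C\eps\io w|\na\mu|^{2p}+C_\Om\io W|\na\tv|^2+K_1(1+m),
\end{equation}
where $C_\Om$ is independent of $\Lambda$. By \eqref{h1} with $\psi=\xi^{p-1}$,
\begin{align*}
 C_\Om\io\xi^{2p-2}|\na\tv|^2&\le C_\Om'\io\xi^{2p-4}|\na\xi|^2+C_\Om'\eps\io\xi^{2p-2}|b|\\
 &\le\frac14\io W|\na\xi|^2+C_\Om''\,\eps^pP^{p-1}\io|b|^p,
\end{align*}
where we have fixed $\Lambda$ large and used \eqref{poi} again. Testing the equation for $\tv$ with $\tv-\vst$ shows that $\av{|\na\tv|^2}\le K$.

Now integrate \eqref{xi2} against $e^{-\lambda(T-t)}$. The term produced by the weight is absorbed by means of \eqref{poi}. With Lemma \ref{vt} we arrive at
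\[
 \av{u\xi^{2p}}\le\big(C+C_\Om(\eps P)^p\big)\eps\mathcal D+K.\qedhere
\]
\end{proof}

We can now close the estimate.

\begin{lem}\label{close}
There is $\eps_0=\eps_0(n)\in(0,1]$ such that if \eqref{hyp} holds with $\eps\le\eps_0$ and $\eps P\le c_\Om$, then
\[
 \|u(T)\|_\infty+\io(w|\na\mu|^q)(T)\le K\qquad\text{for all }T\in(t_1,\tm).
\]
\end{lem}

\begin{proof}
The function $\psi:=N\cdot\na z=\frac zpN\cdot\na\mu$ vanishes on $\pO$, and $|\na\psi|\le|D^2z|+C_\Om z|\na\mu|$. Moreover, $\psi^p|b|^{p/2}\le w|\na\mu|^{2p}+w|b|^p$. So \eqref{h2} and Lemma \ref{vt} give
\[
 \av{w|N\cdot\na\tv|^p|N\cdot\na\mu|^p}\le p^p\av{\psi^p|\na\tv|^p}\le C\eps\mathcal D+K.
\]
By Lemma \ref{tang},
\[
 \av{w\xi_i^p|\na\mu|^p}\le\sqrt\eps\,\mathcal D+\frac1{\sqrt\eps}\av{w\xi_i^{2p}}\le C\sqrt\eps\,\mathcal D+K.
\]
The terms in $G$ that involve $g$ contribute at most $C\beta^p\av{w(1+|\na\mu|^p)}\le\eps\mathcal D+K$.

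In view of \eqref{mu}, \eqref{dec} and Lemma \ref{vt}, we conclude that $\av{w|G|^p}\le C\sqrt\eps\,\mathcal D+K$. If $\eps_0(n)$ is small, then Lemma \ref{bern} gives $\io(w|\na\mu|^q)(T)\le K$. Hence $\|w^{1/q}(T)\|_{W^{1,q}(\Om)}^q\le K$. Since $q>n$, this bounds $\|u(T)\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (i)]
By \eqref{basic}, $v(x,t)\le\vst+C_\Om Mt_0^{-1/2}d(x)$ for $t\ge t_0$. Choose $\chi$ with support in $\{d\le\delta\}$. Then $P\le C_\Om\delta^2$ by Hardy's inequality. As $\vst<\eps_0$, for small $\delta$ we have $\tv\le\eps_0$ for $t\ge t_0$, and $\eps_0P\le c_\Om$.

The functions $f$ and $g$ vanish near $\pO$. By Corollary \ref{interior}, \eqref{hyp} therefore holds with $t_1=t_0$, $\eps=\eps_0$ and some finite $\beta$. Lemma \ref{close} shows that $u$ is bounded, and Lemma \ref{local} applies.
\end{proof}

\section{Convergence to stationary states. Proof of Theorem \ref{T3} (ii)}\label{S7}

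In this section $c$ and $C$ depend only on $\Om$, and $k:=1+m$. ``For large $t$'' means beyond a time that may depend on the solution. Although $\na v$ can be large when $m$ is, it acts as a small drift on functions with zero normal derivative.

\begin{lem}\label{mult}
If $\vst$ is sufficiently small in terms of $\Om$, then for large $t$ we have $v\le2\vst$,
\begin{equation}\label{ev}
 \|u\|_\infty+\|\na(ue^{-v})\|_q\le Ck,\qquad\|\na v\|_\infty\le C\vst\sqrt k,
\end{equation}
and
\begin{equation}\label{mu2}
 \|\na v\cdot\na\psi\|_2\le C\vst\|\Delta\psi\|_2\qquad\text{for all }\psi\in W^{2,2}(\Om)\text{ with }\pa_\nu\psi|_{\pO}=0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{basic}, $v\le2\vst$ for large $t$. If $2\vst\le\eps:=\min\{\eps_0,c_\Om/P_\Om\}$, we may apply Lemma \ref{close} with $\chi\equiv1$ and $\beta=0$, so that $w=ue^{-v}$. By \eqref{K},
\[
 \|u\|_\infty+\io w|\na\mu|^q\le Ck\qquad\text{for large }t.
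\]
Together with \eqref{gradv} for $t-s=1/k$, this gives \eqref{ev}. If $m\le1$, then \eqref{mu2} follows at once. So let $m>1$.

\emph{Lower bound for $u$.} Let $\bar u:=m/|\Om|$, and let $\vp$ solve $-\Delta\vp=u-\bar u$ with $\pa_\nu\vp=0$. Since $|u-w|\le C\vst m$, we have for large $t$
\begin{align*}
 \frac12\frac d{dt}\|\na\vp\|_2^2&=-\io w(u-\bar u)-\io(e^v-1)\na w\cdot\na\vp\\
 &\le-\|u-\bar u\|_2^2+C\vst m\|u-\bar u\|_2\le-c\|\na\vp\|_2^2+C\vst^2m^2.
\end{align*}
Thus $\|\na\vp\|_2\le C\vst m$ for large $t$. As $\io(w-\bar u)(u-\bar u)=\io\na w\cdot\na\vp$, it follows that $\|w-\bar u\|_2^2\le C\vst m^2$. Interpolation with \eqref{ev} gives $\|w-\bar u\|_\infty\le\bar u/2$ if $\vst$ is small. Hence
\[
 cm\le u\le Cm\qquad\text{and}\qquad\|\na\mu\|_q\le C\qquad\text{for large }t.
\]

\emph{Normal part.} Consider cylinders centred at $(x,t)$, and let $r:=d(x)/5$. Testing the equation for $v$ with a cut-off for $Q_{4r}$ shows that the mean value of $uv$ over $Q_{2r}$ is at most $C\vst r^{-2}$. Since $v$ is a nonnegative subsolution of the heat equation and $u$ is comparable to $m$, it follows that $uv\le C\vst r^{-2}$ in $Q_r$. The interior gradient estimate for the heat equation now gives $|\na v(x,t)|\le C\vst/d(x)$. As $N\cdot\na\psi$ vanishes on $\pO$, Hardy's inequality yields
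\[
 \|(N\cdot\na v)(N\cdot\na\psi)\|_2\le C\vst\|\Delta\psi\|_2.
\]

\emph{Tangential part.} Test \eqref{xi} with $\xi^{q-1}$. By \eqref{ev} and Young's inequality,
\[
 \frac d{dt}\io\xi^q+2cm\io\xi^q\le C\vst m\io|\na\mu|\,|\xi|^{q-1}+C\io\xi^{q-2}|\na v|^2
 \le cm\io\xi^q+Cm\vst^q.
\]
So $\|\xi_i\|_q\le C\vst$ for large $t$. Since $q>n$, the Sobolev inequality gives $\|\xi_i\,\pa_i\psi\|_2\le C\vst\|\Delta\psi\|_2$. By \eqref{dec}, this proves \eqref{mu2}.
\end{proof}

This allows us to compare $u$ with the stationary state in the dual of $W^{1,2}(\Om)$.

\begin{proof}[Proof of Theorem \ref{T3} (ii)]
By \cite[Theorem 1.3 and Section 7]{LW} there is a unique stationary solution $(U,V)$ of mass $m$, with $U=\alpha e^V$ for some constant $\alpha>0$ and $0\le V\le\vst$. Thus $cm\le U\le Cm$. By the strong maximum principle $V>0$, so $(U,V)$ satisfies \eqref{init}, and \eqref{mu2} also holds for $V$.

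Put $\hat u:=u-U$ and $\hat v:=v-V$. Then
\[
 \hat u_t=\na\cdot(\na\hat u-\hat u\na v-U\na\hat v),\qquad \hat v_t=\Delta\hat v-U\hat v-v\hat u,
\]
with zero flux and zero boundary values, respectively. Let $\psi$ solve $-\Delta\psi=\hat u$ with $\pa_\nu\psi=0$. For small $\vst$ and large $t$, \eqref{mu2} gives
\[
 \frac12\frac d{dt}\|\na\psi\|_2^2=-\|\hat u\|_2^2+\io\hat u\,\na v\cdot\na\psi+\io U\hat v\,(\hat u-\na V\cdot\na\psi)
 \le-\frac12\|\hat u\|_2^2+Ck^2\|\hat v\|_2^2.
\]
Since $\io|\na\hat v|^2+\io U\hat v^2\ge2ck\|\hat v\|_2^2$ and $v\le2\vst$, we also have
\[
 \frac12\frac d{dt}\|\hat v\|_2^2\le-ck\|\hat v\|_2^2+\frac{C\vst^2}k\|\hat u\|_2^2.
\]
Let $y:=\|\na\psi\|_2^2+Lk\|\hat v\|_2^2$. Choose first $L$ large and then $\eps_1$ small, both in terms of $\Om$ only. For $\vst<\eps_1$ and large $t$ we obtain
\[
 y'\le-\frac12\|\hat u\|_2^2-k^2\|\hat v\|_2^2\le-cy.
\]
By \eqref{ev}, $\hat u$ and $\hat v$ are bounded in $W^{1,q}(\Om)$ for large $t$. Since $\|\hat u\|_2^2=\io\na\hat u\cdot\na\psi$, both decay exponentially in $L^2(\Om)$. By the Gagliardo--Nirenberg inequality, they also decay exponentially in $L^\infty(\Om)$.
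\end{proof}

\end{document}
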